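\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\title{Rokhlin dimension for topological actions of amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\dimrok}{\dim_{\mathrm{Rok}}}
\newcommand{\dimtile}{\dim_{\mathrm{tile}}}
\newcommand{\dimcas}{\dim_{\mathrm{cas}}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}
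\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{abstract}
We extend the topological Rokhlin dimension from $\IZ^m$ to amenable groups in two ways: by towers over a prescribed tile, and by castles with F{\o}lner shapes. For a torsion-free solvable group, the first dimension is finite for all free actions on finite dimensional spaces if and only if the Hirsch length is finite. In particular, monotileability does not suffice. The second dimension is at most the covering dimension of the space, for every free action of every amenable group. On arbitrary compact metric spaces, its finiteness implies the uniform Rokhlin property. This comes from a zero--one law: if arbitrarily invariant open castles can cover a fixed positive proportion of the space for all invariant measures at once, then they can cover almost all of it.
\end{abstract}

\maketitle

\setcounter{section}{-1}
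\section{Introduction}
\noindent
Most regularity theorems for crossed products $C(X)\rtimes G$ rest on a topological version of the Rokhlin lemma. An open tower can rarely exhaust the space, and there are two established ways around this. One is to cover $X$ by a bounded number of towers. This leads to Rokhlin dimension, introduced for $\mathrm{C}^*$-algebras in \cite{HWZ} and, following Winter, for topological $\IZ^m$-actions in \cite{Sz}. The other is to allow a remainder that is small for all invariant measures. This leads to Niu's uniform Rokhlin property \cite{Niu}, which is the usual starting point when $X$ has infinite dimension.

Szab\'o proved in \cite{Sz} that free $\IZ^m$-actions on finite dimensional spaces have finite Rokhlin dimension. He closed with two questions. How should Rokhlin dimension be defined for other amenable groups, for instance for monotileable ones? And for which groups is it automatically finite? Nilpotent groups were treated by Szab\'o, Wu and Zacharias \cite{SWZ}. Conley, Jackson, Marks, Seward and Tucker-Drob \cite{CJMST} obtained finite dynamic asymptotic dimension for many solvable groups. Recently, Glasner and Liu \cite{GL} proved that all free actions of amenable groups on finite dimensional spaces are almost finite in the sense of \cite{Kerr}. The uniform Rokhlin property is known for free minimal $\IZ^m$-actions \cite{NiuZd}, for extensions of free actions with the small boundary property \cite{KS}, and in the cases treated by Naryshkin \cite{Nar}.

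This paper takes up Szab\'o's two questions and connects the two kinds of Rokhlin lemma. It falls short of the main open problem in the area, which is whether every free minimal action of an amenable group has the uniform Rokhlin property. We only reduce that problem to covering some fixed proportion of the space, however small.

The first section contains two extensions of Szab\'o's definition. Ornstein and Weiss \cite{OW} showed that the measurable Rokhlin lemma holds for every tile of an amenable group. Accordingly, the \emph{tile dimension} $\dimtile$ is at most $d$ if, for every tile, $d+1$ open towers of that shape cover the space. The \emph{castle dimension} $\dimcas$ asks instead for $d+1$ open castles with F{\o}lner shapes of our choosing.

The second section gives lower bounds for the tile dimension. By moving a bounded number of points of a large cube in $\IZ^m$, we obtain a tile whose packings are locally periodic. A cup product argument then shows that $m+1$ towers can be necessary.

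The third section gives upper bounds on finite dimensional spaces. These are short deductions from \cite{CJMST} and \cite{GL}.

The fourth section proves the zero--one law. We run the Ornstein--Weiss algorithm on a factor whose boundaries are small, but not null. The usual argument would pay for these boundaries once per step, and there is no bound on the number of steps. We arrange that the covered set never shrinks and that an average step gains a definite amount, so the errors do not accumulate.

The fifth section assembles the following results.

\begin{thmA}
Let $G$ be a countable group with a torsion-free solvable subgroup of finite index. Then all free actions of $G$ on finite dimensional compact metric spaces have finite tile dimension if and only if $G$ has finite Hirsch length. The group $\IZ\wr\IZ$ has a free minimal Cantor action, and a F{\o}lner sequence of tiles, for which the number of towers needed to cover the space tends to infinity.
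\end{thmA}

\begin{thmB}
Let $\alpha$ be an action of a countably infinite amenable group on a compact metric space $X$.
\begin{enumerate}
\item If $\alpha$ is free, then $\dimcas(\alpha)\leq\dim(X)$.
\item If $\dimcas(\alpha)<\infty$, then $\alpha$ has the uniform Rokhlin property.
\item Suppose that for some $c>0$, there are open castles with arbitrarily invariant shapes that have measure at least $c$ for every invariant probability measure. Then $\alpha$ has the uniform Rokhlin property.
\end{enumerate}
\end{thmB}


\section{Preliminaries and two notions of Rokhlin dimension}

\begin{nota}
The following conventions are in force.
\begin{itemize}
\item $G$ is a countable discrete group, $X$ is a compact metric space and $\alpha:G\curvearrowright X$ is a continuous action. We write $gx$ for $\alpha^g(x)$.
\item $M_G(X)$ is the set of invariant Borel probability measures.
\item For finite sets $K,S\subset G$, put $S^K=\set{s\in S\mid Ks\subset S}$. We call $S$ $(K,\eps)$-invariant if $|S^K|\geq(1-\eps)|S|$.
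\item $B_N=\set{0,\dots,N-1}^m\subset\IZ^m$, and $\|\cdot\|$ is the supremum norm on $\IR^m$.
\end{itemize}
\end{nota}

\begin{defi}
A \emph{tower} $(S,V)$ consists of a nonempty finite \emph{shape} $S\subset G$ and a \emph{base} $V\subset X$ such that the \emph{levels} $sV$, $s\in S$, are pairwise disjoint. A \emph{castle} is a finite family of towers $(S_i,V_i)$ all of whose levels are pairwise disjoint. It is open, closed or clopen if its bases are. Its \emph{footprint} is $\bigcup_iS_iV_i$, and its \emph{$K$-core} is $\bigcup_iS_i^KV_i$. Towers or castles are said to cover a set if their footprints do.
\end{defi}

\begin{defi}
A finite set $T\subset G$ is a \emph{tile} if $G=\bigsqcup_{c\in C}Tc$ for some $C\subset G$. Let $\dimrok(\alpha,T)$ be the least $d$ such that $d+1$ open towers of shape $T$ cover $X$, and put
\[\dimtile(\alpha)=\sup\set{\dimrok(\alpha,T)\mid T\text{ is a tile of }G}.\]
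For amenable $G$, let $\dimcas(\alpha)$ be the least $d$ such that, for all finite $K\subset G$ and $\eps>0$, the space $X$ is covered by $d+1$ open castles with $(K,\eps)$-invariant shapes. In each case the value is $\infty$ if there is no such $d$.
\end{defi}

\begin{rem}\label{basic}
By compactness, the bases in such a cover can be shrunk so that the levels of each castle have disjoint closures. If $X$ is zero dimensional, they can be shrunk to clopen sets. For $G=\IZ^m$, the Rokhlin dimension of \cite{Sz} is therefore $\sup_N\dimrok(\alpha,B_N)$, and it lies between $\dimcas(\alpha)$ and $\dimtile(\alpha)$. More generally, $\dimcas(\alpha)\leq\dimtile(\alpha)$ whenever $G$ is monotileable, meaning that it has a F{\o}lner sequence of tiles \cite{Weiss}.

If $T=\bigsqcup_{c\in C}T'c$ and $(T,V)$ is a tower, then $(T',CV)$ is a tower with the same footprint. Hence $\dimrok(\alpha,T')\leq\dimrok(\alpha,T)$.
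\end{rem}

\begin{defi}[see \cite{Niu}]
An action of an amenable group has the \emph{uniform Rokhlin property} if, for all finite $K\subset G$ and $\eps>0$, there is an open castle with $(K,\eps)$-invariant shapes whose footprint has measure greater than $1-\eps$ for all $\mu\in M_G(X)$.
\end{defi}

Niu phrases this in terms of orbit capacity. The two formulations agree, because the orbit capacity of a closed set is the maximum of its measures under $M_G(X)$.

\begin{rem}\label{semi}
For open $U$, the map $\mu\mapsto\mu(U)$ is lower semicontinuous on the compact set $M_G(X)$. So if an increasing union of open sets has measure greater than $c$ for all $\mu\in M_G(X)$, then one of these open sets does. Taking complements, a closed set of measure less than $\delta$ for all $\mu\in M_G(X)$ has an open neighbourhood with the same property.
\end{rem}


\section{Rigid tiles}
\noindent
In a packing of $\IZ^m$ by cubes, neighbouring cubes can slide along each other. We remove this freedom by a perturbation of bounded size. Throughout this section, fix $m\geq1$ and put $k=2\cdot41^m$.

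\begin{lemma}\label{rigid}
For all sufficiently large $N$, there is a set $T_N\subset\IZ^m$ of coset representatives for $N\IZ^m$ such that $|T_N\setminus B_N|\leq k$ and
\[\set{v\in\IZ^m\setminus N\IZ^m\;\middle|\;\|v\|\leq4N}\subset T_N-T_N.\]
\end{lemma}
\begin{proof}
The grid $\frac N4\IZ^m\cap[-5N,5N]^m$ has $41^m$ points. Within distance $N/16$ of each of them we choose two integer points, so that the resulting set $D$ of $k$ points has the following property: the differences $t-t'$, taken over ordered pairs of distinct points of $D$, are nonzero and pairwise distinct modulo $N$.

This can be done one point at a time. A new point $x$ has to avoid the congruences $x\equiv a$, $x\equiv a+b-c$ and $2x\equiv a+b$, where $a,b,c$ are earlier points. These exclude at most $k+k^3+2^mk^2$ residue classes, while at least $(N/8-1)^m$ classes are available.

Let $D'\subset B_N$ consist of the residues of the points of $D$, and put
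\[T_N=(B_N\setminus D')\cup D.\]
This is a set of coset representatives with $|T_N\setminus B_N|\leq k$.

Let $v\notin N\IZ^m$ with $\|v\|\leq4N$. The centre of the cube $v+B_N$ is within $N/8$ of a grid point. The two points $t,t'\in D$ chosen for that grid point therefore lie in $v+B_N$. Suppose that both $t-v$ and $t'-v$ belong to $D'$, say $t-v\equiv u$ and $t'-v\equiv u'$ with $u,u'\in D$. Then $u-u'\equiv t-t'$, which forces $u=t$ and hence $v\equiv0$. This is a contradiction. So one of $t-v$, $t'-v$ lies in $B_N\setminus D'$, and $v\in T_N-T_N$.
\end{proof}

From now on, $N$ is so large that \ref{rigid} applies and $N^m>mk$. Call $C\subset\IZ^m$ a \emph{packing} if the sets $T_N+c$, $c\in C$, are pairwise disjoint. The next proof ends with the classical Lusternik--Schnirelmann argument. Topological obstructions to small Rokhlin dimension appear earlier, for finite groups, in \cite{HP}.

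\begin{prop}\label{torus}
Let $Q\geq1$ be coprime to $N$. If $C_0,\dots,C_d$ are $Q\IZ^m$-periodic packings with $\IZ^m=\bigcup_{l=0}^d(T_N+C_l)$, then $d\geq m$.
\end{prop}
\begin{proof}
Suppose that $d+1\leq m$. By \ref{rigid}, we have
\[(\star)\qquad c,c'\in C_l\ \text{ and }\ \|c-c'\|\leq4N\quad\Longrightarrow\quad c\equiv c'\mod N\IZ^m.\]

We claim that each $x\in\IZ^m$ is at distance less than $N$ from $\bigcup_lC_l$. If not, then every point of $x+B_N$ has the form $t+c$ with $t\in T_N\setminus B_N$ and $c\in C_l$ for some $l$. For fixed $t$ and $l$, two elements $c$ that occur in this way are at distance less than $N$, so they are equal by $(\star)$. Thus $N^m\leq(d+1)k\leq mk$, contrary to the choice of $N$.

It follows that the open sets
\[\Omega_l=\set{x\in\IR^m\mid\dist(x,C_l)<2N},\qquad l=0,\dots,d,\]
cover $\IR^m$. They are $Q\IZ^m$-invariant. For $x\in\Omega_l$, let $\psi_l(x)\in(\IZ/N)^m$ be the residue of any $c\in C_l$ with $\|x-c\|<2N$. By $(\star)$, the map $\psi_l$ is well defined and locally constant. It satisfies $\psi_l(x+Qv)=\psi_l(x)+Qv$ for $v\in\IZ^m$. Since $Q$ is invertible modulo $N$, every $Q\IZ^m$-orbit in $\Omega_l$ meets the open set $\psi_l^{-1}(0)$ in exactly one $QN\IZ^m$-orbit. So the covering map
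\[p:\IR^m/QN\IZ^m\longrightarrow\IR^m/Q\IZ^m\]
has a continuous section over $\Omega_l/Q\IZ^m$.

Let $\xi_1,\dots,\xi_m$ be the standard generators of $H^1(\IR^m/Q\IZ^m;\IZ/N)$. As $p$ has degree $N$ on each circle factor, $p^*\xi_j=0$ for all $j$. Hence every $\xi_j$ restricts to zero on every $\Omega_l/Q\IZ^m$. These $d+1$ open sets cover the torus, so $\xi_1\smile\dots\smile\xi_{d+1}=0$. This contradicts $\xi_1\smile\dots\smile\xi_m\neq0$.
\end{proof}

\begin{theorem}\label{lower}
Every countably infinite group $G$ has a free action $\alpha$ on the Cantor set such that $\dimtile(\alpha)\geq m$ whenever $\IZ^m$ embeds into $G$.
\end{theorem}
\begin{proof}
Write $G\setminus\set{e}$ as an increasing union of nonempty finite symmetric sets $F_n$, and put
\[X_n=\set{x\in\set{0,\dots,|F_n|}^G\;\middle|\;x(fg)\neq x(g)\text{ for all }f\in F_n,\ g\in G}.\]
This is the space of proper colourings, with $|F_n|+1$ colours, of a graph of degree $|F_n|$. Every proper partial colouring extends greedily to a point of $X_n$. Let $G$ act by $(hx)(g)=x(gh)$. No element of $F_n$ has a fixed point in $X_n$, so the diagonal action $\alpha$ on the Cantor set $X=\prod_nX_n$ is free.

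Let $H\leq G$ be a subgroup identified with $\IZ^m$. The set $T_N$ tiles $H$, hence also $G$. Suppose that towers $(T_N,V_0),\dots,(T_N,V_d)$ with clopen bases cover $X$. There are $n_0\in\IN$ and a finite set $W\subset G$ such that membership of $x=(x_n)_n$ in each $V_l$ depends only on the values $x_n(w)$ with $n\leq n_0$ and $w\in W$.

Choose $Q$ coprime to $N$ and so large that the subgroup $H_Q=Q\IZ^m$ of $H$ contains none of the elements $w^{-1}fw$ with $w\in W$ and $f\in F_{n_0}$. For $n\leq n_0$, consider the graph on $WH/H_Q$ in which $gH_Q$ is joined to $fgH_Q$ for $f\in F_n$. Its degree is at most $|F_n|$. It has no loops, because $fwh\in whH_Q$ would give $w^{-1}fw\in H_Q$. Colour it properly, lift the colouring to $WH$, and extend it to a point $x_n\in X_n$. Choose $x_n\in X_n$ arbitrarily for $n>n_0$.

The sets $C_l=\set{h\in H\mid hx\in V_l}$ are then $Q\IZ^m$-periodic. They are packings since the $(T_N,V_l)$ are towers, and $H=\bigcup_l(T_N+C_l)$ since the towers cover $X$. By \ref{torus}, $d\geq m$.
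\end{proof}

For the wreath product $\IZ\wr\IZ$, we can take the action minimal and the tiles F{\o}lner.

\begin{theorem}\label{wreath}
The group $G=\IZ\wr\IZ$ has a free minimal Cantor action $\alpha$ and a F{\o}lner sequence of tiles $T^{(m)}$ with $\dimrok(\alpha,T^{(m)})\geq m$ for all $m$.
\end{theorem}
\begin{proof}
Let $t$ and $a$ be the standard generators, so that the elements $a_i=t^{-i}at^i$ form a basis of the base group. Let $\Gamma_n$ be the kernel of the natural map $G\to(\IZ/n)\wr(\IZ/n)$. The subgroups $\Gamma_{3^j}$ are normal and decreasing, and their intersection is trivial. So the action $\alpha$ of $G$ on the Cantor group $X=\varprojlim_jG/\Gamma_{3^j}$ is free and minimal.

Fix $m$, identify $H=\langle a_0,\dots,a_{m-1}\rangle$ with $\IZ^m$, and let $N$ be a large power of $2$. Any finitely many clopen subsets of $X$ are invariant under some $\Gamma_{3^j}$, and $\Gamma_{3^j}$ contains $3^j\IZ^m$. Restricting a clopen cover by towers to one $H$-orbit and applying \ref{torus} with $Q=3^j$, we get $\dimrok(\alpha,T_N)\geq m$.

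The set
\[E_n=\set{t^ja_0^{k_0}\cdots a_{n-1}^{k_{n-1}}\;\middle|\;0\leq j,k_0,\dots,k_{n-1}<n}\]
is a set of coset representatives for $\Gamma_n$. Since $at^j=t^ja_j$, left multiplication by $t$ or by $a$ moves only a proportion $1/n$ of it outside. Thus $(E_n)_n$ is a F{\o}lner sequence.

Let $n\geq m$ be a multiple of $N$. Then $H\cap\Gamma_n=n\IZ^m$, so $H/n\IZ^m$ acts freely on $G/\Gamma_n$. As $T_N$ tiles $H/n\IZ^m$, there is $C\subset E_n$ such that multiplication $T_N\times C\to G/\Gamma_n$ is bijective. Put $T^{(m)}=T_NC$. This is a set of coset representatives for $\Gamma_n$, hence a tile, and $\dimrok(\alpha,T^{(m)})\geq m$ by \ref{basic}. Finally,
\[|T^{(m)}\mathbin{\triangle}E_n|\leq2\,|T_NE_n\setminus E_n|,\]
which is at most $|E_n|/m$ if $n=n(m)$ is large enough. With this choice, $(T^{(m)})_m$ is a F{\o}lner sequence.
\end{proof}


\section{Actions on finite dimensional spaces}
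\noindent
We transfer covers from zero dimensional systems to finite dimensional ones. A reduction of this kind for almost finiteness is in \cite[Section 7]{KS}. Since we only need covers, classical dimension theory \cite{Engel} is enough.

\begin{lemma}\label{decomp}
If $\dim(X)=d<\infty$, then $X$ is a union of $d+1$ invariant subspaces of dimension at most zero.
\end{lemma}
\begin{proof}
Let $Y\subset X$ be an invariant subspace of dimension at most $n$, where $n\geq1$. It has a countable base whose members have boundaries of dimension at most $n-1$. Let $Y'$ be the union of all translates of these boundaries. Then $Y'$ is invariant, and $\dim(Y')\leq n-1$ by the countable sum theorem. The invariant space $Y\setminus Y'$ has a base of clopen sets. Now use induction on $n$.
\end{proof}

\begin{lemma}\label{transfer}
Let $\mathcal S$ be a collection of finite subsets of $G$ and let $r\in\IN$. Suppose that for every free action of $G$ on a zero dimensional compact metrizable space, the space is covered by $r$ clopen castles with shapes in $\mathcal S$. If $\alpha$ is free and $\dim(X)=d<\infty$, then $X$ is covered by $r(d+1)$ open castles with shapes in $\mathcal S$.
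\end{lemma}
\begin{proof}
By \ref{decomp}, it suffices to cover a nonempty invariant zero dimensional subspace $Z$ by $r$ such castles.

For $g\neq e$, the space $X$ has a finite cover by open sets $U$ with $gU\cap U=\emptyset$. So $Z$ has a finite partition into relatively clopen sets $B$ with $gB\cap B=\emptyset$. Let $\mathcal B$ be the countable invariant Boolean algebra of subsets of $Z$ generated by one such partition for each $g$. The action of $G$ on the Stone space of $\mathcal B$ is free. By hypothesis, $Z$ is therefore covered by $r$ castles with bases in $\mathcal B$ and shapes in $\mathcal S$.

Let $(S_i,B_i)_i$ be one of these castles. For $B\in\mathcal B$, put
\[O(B)=\set{x\in X\mid\dist(x,B)<\dist(x,Z\setminus B)},\]
where the distance to the empty set is $\infty$. This is an open set containing $B$, and disjoint members of $\mathcal B$ yield disjoint open sets. Hence the bases $V_i=\bigcap_{s\in S_i}s^{-1}O(sB_i)\supset B_i$ define an open castle $(S_i,V_i)_i$ in $X$.
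\end{proof}

\begin{cor}\label{castlebound}
If $G$ is countably infinite and amenable and $\alpha$ is free, then $\dimcas(\alpha)\leq\dim(X)$.
\end{cor}
\begin{proof}
By \cite{GL}, every free action of $G$ on a zero dimensional compact metrizable space is almost finite. By \cite[Theorem 10.2]{Kerr}, such a space is then the footprint of one clopen castle with $(K,\eps)$-invariant shapes, for any given $K$ and $\eps$. Apply \ref{transfer} with $r=1$.
\end{proof}

\begin{defi}[see \cite{GWY}]
Let $E\subset G$ be finite and symmetric. The \emph{$E$-components} of $U\subset X$ are the components of the graph on $U$ that joins $x$ to $gx$ for $g\in E$. A free action has \emph{dynamic asymptotic dimension at most $h$} if, for every such $E$, there are an open cover $U_0,\dots,U_h$ of $X$ and a finite set $F\subset G$ such that the $E$-component in $U_l$ of each $x\in U_l$ lies in $Fx$.
\end{defi}

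We use the following special case of the results in \cite{CJMST}.

\begin{theorem}[see {\cite[Theorem 1.3]{CJMST}}]\label{dad}
Suppose that $G$ has a finite normal series each of whose factors is finite or torsion-free abelian of finite rank. Then the asymptotic dimension $h$ of $G$ is finite, and every free action of $G$ on a zero dimensional compact metrizable space has dynamic asymptotic dimension at most $h$.
\end{theorem}

\begin{prop}\label{tilebound}
Let $G$ and $h$ be as in \ref{dad}. If $\alpha$ is free, then
\[\dimtile(\alpha)\leq(h+1)(\dim(X)+1)-1.\]
\end{prop}
\begin{proof}
Let $G=\bigsqcup_{c\in C}Tc$ be a tiling. For $g\in G$, define $c(g)\in C$ by $g\in Tc(g)$. A castle whose shapes all equal $T$ can be merged into a single tower. By \ref{transfer}, we may thus assume that $X$ is zero dimensional, and we have to find $h+1$ clopen towers.

Apply \ref{dad} with $E=TT^{-1}TT^{-1}$ to obtain $U_0,\dots,U_h$ and $F$. We may shrink the $U_l$ to clopen sets. Fix $l$. Partition $X$ into finitely many clopen sets $P_1,P_2,\dots$ with $gP_j\cap P_j=\emptyset$ for all $g\in F\setminus\set{e}$. Each $E$-component of $U_l$ meets each $P_j$ at most once. Let $D$ contain, from each component, the point with the least index $j$. For $g\in F$, let $D_g$ be the set of $y\in D$ such that $gy$ lies in the component of $y$. The components have bounded size, so $D$ and the $D_g$ are clopen.

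Put $V=\bigcup_{g\in F}c(g)D_g$. Then $U_l=\bigcup_ggD_g\subset TV$. To see that $(T,V)$ is a tower, suppose that
\[t\,c(g)y=t'c(g')y'\qquad\text{with }t,t'\in T,\ y\in D_g,\ y'\in D_{g'}.\]
Then $gy\in Eg'y'$, so $y$ and $y'$ lie in the same component, and $y=y'$. Freeness gives $t\,c(g)=t'c(g')$, and so $t=t'$.
\end{proof}


\section{A zero--one law for castles}
\noindent
In this section $G$ is countably infinite and amenable. We assume neither that the action is free or minimal, nor that $X$ is finite dimensional.

\begin{defi}\label{thick}
We say that $\alpha$ has \emph{uniformly positive cores} if there are $r\in\IN$ and $c>0$ with the following property. For every finite $K\subset G$, there are $r$ open castles such that the union of their $K$-cores has measure greater than $c$ for all $\mu\in M_G(X)$.
\end{defi}

No F{\o}lner condition is placed on the shapes. We first pass to a factor with small boundaries. Property (b) below is an estimate of the type that defines Meyerovitch's dynamical dimension \cite{Mey}. It is proved by the familiar device of cutting different coordinates at different heights.

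\begin{lemma}\label{factor}
Suppose that $\alpha$ has uniformly positive cores, and let $\delta>0$. Then $X$ has a compact metrizable factor $Y$ with the following properties.
\begin{itemize}
\item[(a)] For $g\neq e$, the fixed point set of $g$ is null for all $\mu\in M_G(Y)$.
\item[(b)] Given finitely many closed sets $A_a\subset Y$ and open sets $O_a\supset A_a$, there are open sets $V_a$ with $A_a\subset V_a\subset\overline{V_a}\subset O_a$ such that $\mu(\bigcup_a\partial V_a)<\delta$ for all $\mu\in M_G(Y)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $r$ and $c$ be as in \ref{thick}. Exhaust $G$ by increasing finite sets $K_n$ with $\sum_nr/|K_n|<\delta$. For each $n$, choose $r$ castles for $K_n$ and discard the towers whose shape $S$ has $S^{K_n}=\emptyset$. List the remaining towers as $(S_i,U_i)$, $i\in I_n$. Then $|S_i|\geq|K_n|$ for $i\in I_n$. By \ref{semi}, there are continuous functions $\phi_i:X\to[0,1]$ vanishing outside $U_i$ such that
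\begin{equation}\label{core}
\mu\Bigl(\bigcup_{i\in I_n}S_i^{K_n}\set{\phi_i=1}\Bigr)>c\qquad\text{for all }\mu\in M_G(X).
\end{equation}
Put $I=\bigsqcup_nI_n$. The levels of each castle are disjoint, so
\begin{equation}\label{sparse}
\sum_{i\in I}\mu(\set{\phi_i>0})\leq\sum_n\frac r{|K_n|}<\delta\qquad\text{for all }\mu\in M_G(X).
\end{equation}
Let $Y$ be the image of $X$ in $[0,1]^{I\times G}$ under $x\mapsto(\phi_i(gx))_{i,g}$, with the shift action. We regard the $\phi_i$ as functions on $Y$. By amenability, invariant measures on $Y$ lift to invariant measures on $X$. Hence \eqref{core} and \eqref{sparse} hold on $Y$. For each $i$, the sets $s\set{\phi_i=1}$, $s\in S_i$, are pairwise disjoint in $Y$.

(a) Let $i\in I_n$, $s\in S_i^{K_n}$ and $y\in s\set{\phi_i=1}$. For $g\in K_n\setminus\set{e}$, the point $gy$ lies in the different level $gs\set{\phi_i=1}$, so $gy\neq y$. By \eqref{core}, the set of points moved by every element of $K_n\setminus\set e$ has measure greater than $c$. These sets decrease to the free part of $Y$, which thus has measure at least $c$ for every invariant measure. The free part is invariant. So it has full measure for every ergodic measure, and hence for every invariant measure.

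(b) By compactness, there are a finite set $J\subset I\times G$ and $\rho>0$ such that, for each $a$, the conditions $y\in A_a$, $y'\in Y$ and $\max_{j\in J}|y_j-y'_j|\leq\rho$ imply $y'\in O_a$. Choose pairwise disjoint finite sets $\Theta_j\subset(0,1)$, $j\in J$, each cutting $[0,1]$ into intervals of length less than $\rho/2$.

For $y\in Y$, let $R(y)$ be the set of $y'\in Y$ such that, for all $j\in J$, the number $y'_j$ lies in the component of $y_j$ in $[0,1]\setminus(\Theta_j\setminus\set{y_j})$. This is an open neighbourhood of $y$, and its closure lies in $O_a$ if $y\in A_a$. Its boundary lies in
\[D=\bigcup_{j\in J}\set{y'\in Y\mid y'_j\in\Theta_j}.\]
Let $V_a$ be a finite union of sets $R(y)$, $y\in A_a$, that covers $A_a$. Then $\partial V_a\subset D$. Invariance of $\mu$, disjointness of the $\Theta_j$ and \eqref{sparse} give
\[\mu(D)\leq\sum_{(i,g)\in J}\mu(\set{\phi_i\in\Theta_{(i,g)}})\leq\sum_{i\in I}\mu(\set{\phi_i>0})<\delta.\qedhere\]
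\end{proof}

For the next two lemmas, fix $\delta>0$ and a system $Y$ satisfying (a) and (b). Fix also $0<\eta\leq\frac12$ and a finite set $F^*\subset G$, and put $M=|F^*|$. The first lemma is a topological form of the standard random choice of an independent set in a graph of bounded degree; compare \cite{Luby}. What matters is that the proportion $2^{-M^2}$ does not depend on $Y$.

\begin{lemma}\label{independent}
Let $\emptyset\neq F\subset F^*$. There are closed towers $(F,A_1),\dots,(F,A_R)$ in $Y$, with $R\geq1/\delta$, such that
\[\frac1R\sum_{t=1}^R\mu(E\cap A_t)\geq2^{-M^2}\bigl(\mu(E)-2M^2\delta\bigr)\]
for all Borel sets $E\subset Y$ and all $\mu\in M_G(Y)$.
\end{lemma}
\begin{proof}
Put $L=F^{-1}F\setminus\set e$. By (a) and \ref{semi}, the points fixed by some element of $L$ have an open neighbourhood $O$ with $\mu(O)<\delta$ for all $\mu$. By compactness and (b), we can cover $Y\setminus O$ by open sets $V_1,\dots,V_q$ such that $gV_j\cap V_j=\emptyset$ for $g\in L$, and $\mu(\bigcup_j\partial V_j)<\delta$ for all $\mu$. Choose an open set $O'\supset\bigcup_j\partial V_j$ with $\mu(O')<\delta$ for all $\mu$. The sets
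\[P_j=\overline{V_j}\setminus(O\cup O'\cup V_1\cup\dots\cup V_{j-1})\subset V_j\]
are closed, and they partition $P=Y\setminus(O\cup O')$.

For $h\subset\set{1,\dots,q}$, put
\[A_h=\Bigl\{y\in\bigcup_{j\in h}P_j\;\Big|\;gy\in\bigcup_{j\notin h}P_j\text{ for all }g\in L\Bigr\}.\]
This set is closed and disjoint from its translates by $L$, so $(F,A_h)$ is a tower.

Suppose that $gy\in P$ for all $g\in F^{-1}F$. This holds outside a set of measure at most $2M^2\delta$. The index of the set $P_j$ containing $y$ differs from the corresponding indices of the points $gy$, $g\in L$. So $y\in A_h$ for a proportion of at least $2^{-M^2}$ of all $h$. Let $A_1,\dots,A_R$ be the list of all the $A_h$, repeated often enough that $R\geq1/\delta$. Integrating over $E$ gives the claim.
\end{proof}

\begin{defi}
A \emph{framed castle} is a finite family of triples $(F_i,S_i,B_i)$ such that $(S_i,B_i)_i$ is a closed castle in $Y$, $S_i\subset F_i\subset F^*$ and $|S_i|\geq(1-\eta)|F_i|$. We call $F_i$ the \emph{frame} of the $i$-th tower, and the closed set $W=\bigcup_iF_iB_i$ the \emph{hull}. An \emph{$F$-extension} is a framed castle obtained by enlarging the bases and adding towers with frame $F$.
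\end{defi}

The next lemma is the main step. As in the marker lemma of \cite{Sz}, we regain small boundaries at each stage by enlarging the sets already chosen. Nothing that has been covered is ever given up.

\begin{lemma}\label{saturate}
Let $\emptyset\neq F\subset F^*$. Every framed castle has an $F$-extension, with hull $W'$, such that the set
\[E=\bigl\{y\in Y\;\big|\;|\set{g\in F\mid gy\in W'}|\leq\eta|F|\bigr\}\]
satisfies $\mu(E)\leq4M^22^{M^2}\delta$ for all $\mu\in M_G(Y)$.
\end{lemma}
\begin{proof}
Take $A_1,\dots,A_R$ from \ref{independent}. We construct successive $F$-extensions with hulls $W_0\subset W_1\subset\dots\subset W_R$, starting from the given framed castle.

Let $(F_i,S_i,B_i)_i$ be the framed castle with hull $W_{t-1}$. Its levels are disjoint compact sets, so they remain disjoint when the bases are replaced by small open neighbourhoods. By (b), there are open sets $V_i\supset B_i$ such that $(S_i,\overline{V_i})_i$ is a castle and $D=\bigcup_i\partial V_i$ has measure less than $\delta$ for all $\mu$. Replace $B_i$ by $\overline{V_i}$ and call the new hull $W_t^+$. Then $\partial W_t^+\subset F^*D$. By \ref{semi}, there is an open set $O_t\supset F^{-1}F^*D$ with $\mu(O_t)<M^2\delta$ for all $\mu$.

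On the closed set $A_t\setminus O_t$, the map
\[y\longmapsto S(y)=\set{g\in F\mid gy\notin W_t^+}\]
is locally constant. For each $S\subset F$ with $|S|\geq(1-\eta)|F|$, add the triple $(F,S,B_S)$, where
\[B_S=\set{y\in A_t\setminus O_t\mid S(y)=S}.\]
The new levels are closed. They are pairwise disjoint because $(F,A_t)$ is a tower and the $B_S$ are disjoint. They lie outside $W_t^+$, so they miss the old levels. We have thus obtained an $F$-extension, and we let $W_t$ be its hull.

Put $W'=W_R$, and let $\mu\in M_G(Y)$. Since $W_t^+\subset W'$, each point of $(E\cap A_t)\setminus O_t$ belongs to one of the bases $B_S$ added at step $t$. Each of these bases has at least one level, and these levels are disjoint subsets of $W_t\setminus W_{t-1}$. Hence
\[\mu(W_t)-\mu(W_{t-1})\geq\mu(E\cap A_t)-M^2\delta.\]
Averaging over $t$ and using \ref{independent}, we get
\[\delta\geq\frac1R\geq\frac{\mu(W_R)-\mu(W_0)}R\geq2^{-M^2}\bigl(\mu(E)-2M^2\delta\bigr)-M^2\delta.\]
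Therefore $\mu(E)\leq2M^2\delta+2^{M^2}(M^2+1)\delta\leq4M^22^{M^2}\delta$.
\end{proof}

What remains is the quasitiling argument of Ornstein and Weiss \cite{OW}, in the dynamical form used in \cite{CJKMST} and \cite{KS}.

\begin{theorem}\label{URP}
An action of a countably infinite amenable group on a compact metric space has the uniform Rokhlin property if and only if it has uniformly positive cores.
\end{theorem}
\begin{proof}
If a castle has $(K,\frac12)$-invariant shapes and its footprint has measure greater than $\frac12$, then its $K$-core has measure greater than $\frac14$. This gives one implication.

For the other, let $K$ and $\eps$ be given. Choose $0<\eta\leq\frac12$ with $3(1+|K|)\eta<\eps$, and choose $n$ with $(1-\eta)^n\leq\eta$. Choose $(K,\eta)$-invariant sets $\Phi_n,\Phi_{n-1},\dots,\Phi_1$, in this order, such that
\[|\Phi_j^{-1}\Phi_i\setminus\Phi_i|\leq\tfrac\eta4|\Phi_i|\qquad\text{for }i<j.\]
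Put $F^*=\bigcup_j\Phi_j$ and $M=|F^*|$. Only now choose $\delta>0$ with $4M^22^{M^2}\delta\leq\eta/2$, and take the factor $Y$ from \ref{factor}.

Start with the empty framed castle, and apply \ref{saturate} with $F=\Phi_1,\dots,\Phi_n$ in turn. Let $W_j$ be the hull after the $j$-th application, let $E_j$ be the corresponding exceptional set, and put $W_0=\emptyset$. Fix $\mu\in M_G(Y)$, so that $\mu(E_j)\leq\eta/2$.

Let $(F_i,S_i,B_i)_i$ be the framed castle with hull $W_{j-1}$. Its frames are among $\Phi_1,\dots,\Phi_{j-1}$, and
\[\sum_i|F_i|\mu(B_i)\leq2\sum_i|S_i|\mu(B_i)\leq2.\]
Hence
\[\mu(\Phi_j^{-1}W_{j-1})\leq\mu(W_{j-1})+\sum_i|\Phi_j^{-1}F_i\setminus F_i|\,\mu(B_i)\leq\mu(W_{j-1})+\frac\eta2.\]
If $y\notin\Phi_j^{-1}W_{j-1}\cup E_j$, then $gy\in W_j\setminus W_{j-1}$ for more than $\eta|\Phi_j|$ elements $g\in\Phi_j$. Integrating this and using invariance gives
\[\mu(W_j)-\mu(W_{j-1})\geq\eta\bigl(1-\mu(W_{j-1})-\eta\bigr).\]
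So the numbers $u_j=1-\mu(W_j)$ satisfy $u_j\leq(1-\eta)u_{j-1}+\eta^2$. It follows that $u_n\leq(1-\eta)^n+\eta\leq2\eta$.

Now let $(F_i,S_i,B_i)_i$ denote the final framed castle. Its footprint has measure
\[\sum_i|S_i|\mu(B_i)\geq(1-\eta)\mu(W_n)\geq1-3\eta>1-\eps.\]
Its shapes are $(K,\eps)$-invariant, because
\[|S_i\setminus S_i^K|\leq|F_i\setminus F_i^K|+|K|\,|F_i\setminus S_i|\leq(1+|K|)\eta|F_i|\leq\eps|S_i|.\]
The construction did not depend on $\mu$. Enlarge the bases to open sets, keeping the levels disjoint, and pull the castle back to $X$.
\end{proof}


\section{Conclusion and further remarks}
\noindent
We now collect the results. Theorem A consists of \ref{wreath} and the following statement.

\begin{theorem}\label{solvable}
Let $G$ be a countable group with a torsion-free solvable subgroup of finite index. The following are equivalent.
\begin{enumerate}
\item $G$ has finite Hirsch length.
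\item Every free action of $G$ on a finite dimensional compact metric space has finite tile dimension.
\item Every free action of $G$ on the Cantor set has finite tile dimension.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose a torsion-free solvable normal subgroup $G_0$ of finite index. We use two classical facts, for which see \cite{LR}.

(1)$\Rightarrow$(2). By results of Mal'cev, the Fitting subgroup $N$ of a torsion-free solvable group $G_0$ of finite Hirsch length is nilpotent, and $G_0/N$ is finitely generated and virtually abelian. The upper central series of $N$ consists of normal subgroups of $G$, and its factors are torsion-free abelian of finite rank. The group $G/N$ has a normal free abelian subgroup of finite rank and finite index. So $G$ satisfies the hypothesis of \ref{dad}, and \ref{tilebound} applies.

(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1). We may assume that $G$ is infinite. By \ref{lower}, there is an $m$ such that $\IZ^m$ does not embed into $G$. So every abelian subgroup of $G_0$ has finite rank. By Kargapolov's theorem, a solvable group whose abelian subgroups all have finite Pr\"ufer rank has finite Pr\"ufer rank itself. In particular, $G_0$ has finite Hirsch length.
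\end{proof}

\begin{cor}
The largest tile dimension of a free $\IZ^m$-action on the Cantor set is exactly $m$.
\end{cor}
\begin{proof}
The asymptotic dimension of $\IZ^m$ is $m$. Combine \ref{tilebound} and \ref{lower}.
\end{proof}

Part (1) of Theorem B is \ref{castlebound}. Parts (2) and (3) are contained in the next result.

\begin{theorem}\label{final}
Let $\alpha$ be an action of a countably infinite amenable group on a compact metric space. Each of the following conditions implies the uniform Rokhlin property.
\begin{enumerate}
\item $\dimcas(\alpha)<\infty$.
\item There is a F{\o}lner sequence of tiles $T_n$ with $\sup_n\dimrok(\alpha,T_n)<\infty$.
\item $\alpha$ has finite tower dimension in the sense of \cite{Kerr}. That is, there is a $d$ such that for every finite $K\subset G$, the $K$-cores of some $d+1$ open castles cover $X$.
\item There is a $c>0$ such that for all $K$ and $\eps$, some open castle with $(K,\eps)$-invariant shapes has a footprint of measure at least $c$ for all $\mu\in M_G(X)$.
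\end{enumerate}
\end{theorem}
\begin{proof}
By \ref{URP}, it suffices to check that $\alpha$ has uniformly positive cores. This is immediate under (3), and (2) implies (1). If a castle has $(K,\eps)$-invariant shapes, then its $K$-core carries a proportion of at least $1-\eps$ of the measure of its footprint. Under (1), with $d=\dimcas(\alpha)$, we therefore get $d+1$ castles whose $K$-cores have a union of measure at least $1-(d+1)\eps$. Under (4), we get one castle whose $K$-core has measure at least $(1-\eps)c$.
\end{proof}

We end with what these methods leave open.

\begin{question}
Does every free minimal action of a countably infinite amenable group have uniformly positive cores?

For each fixed $K$, freeness and minimality provide a castle whose $K$-core has measure bounded below over all invariant measures. What is missing is a bound independent of $K$. An argument would have to use more than topological freeness. Indeed, Joseph \cite{Joseph} constructed minimal, topologically free actions of amenable groups that are not essentially free, and by \ref{factor}(a) these cannot have uniformly positive cores.
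\end{question}

\begin{question}
Does \ref{solvable} hold for all elementary amenable groups? The lower bound in \ref{lower} detects free abelian subgroups, but not free abelian subquotients.
\end{question}

\begin{question}
The F{\o}lner tiles in \ref{wreath} are chosen to be rigid. Is there a free Cantor action $\alpha$ of a monotileable group such that $\dimrok(\alpha,T_n)\to\infty$ for \emph{every} F{\o}lner sequence of tiles $T_n$?
\end{question}


\end{document}
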